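# Hereditary Graph Classes: The Complexity of Colouring $(P_5,H)$-Free Graphs for All but Finitely Many $H$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $(H_1,H_2)$-free if neither $H_1$ nor $H_2$ is an induced subgraph of it. Dabrowski and Paulusma showed that the complexity of Colouring on such graphs is known for all but finitely many connected pairs, except when one of the two graphs is the claw or the path $P_5$. We remove the exception for $P_5$. For every graph $H$ on at least ten vertices, Colouring for $(P_5,H)$-free graphs is polynomial-time solvable if $\overline H$ is an induced subgraph of $sP_1+2P_2$ or $sP_1+P_3$ for some $s$, and NP-complete otherwise. The main step is a polynomial-time algorithm for $(P_5,\overline{sP_1+2P_2})$-free graphs for every fixed $s$.

## 1 Introduction

The Colouring problem asks whether the vertices of a graph can be partitioned into at most $k$ independent sets, where $k$ is part of the input. A long line of research seeks the hereditary graph classes on which it is tractable. For one forbidden induced subgraph the answer is due to Král', Kratochvíl, Tuza and Woeginger. We write $F\subseteq_i G$ if $F$ is an induced subgraph of $G$.

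**Theorem 1 ([10]).** *Colouring for $H$-free graphs is polynomial-time solvable if $H\subseteq_i P_4$ or $H\subseteq_i P_1+P_3$, and NP-complete otherwise.*

For two forbidden induced subgraphs, the classification has been approached one infinite family at a time. Blanché, Dabrowski, Johnson and Paulusma [3] treated the pairs $(H,\overline H)$. Dabrowski and Paulusma [5] called a connected graph $H_1$ *almost classified* if the complexity for $(H_1,H_2)$-free graphs is known for all but finitely many connected graphs $H_2$. They showed that every connected graph is almost classified, apart from the claw $K_{1,3}$ and $P_5$.

The class of $P_5$-free graphs has received particular attention. Here $k$-Colouring is polynomial-time solvable for every fixed $k$ [6], while Colouring is NP-complete by Theorem 1. Polynomial-time algorithms for $(P_5,H)$-free graphs are known, for example, when $H$ is $\overline{P_5}$ [7], the dart, the banner or the bull [8], or $\overline{P_2+P_3}$ or $\overline{sP_1+P_2}$ [11]. Hardness results appear in [5,10,12], and [5] lists the open cases, of which there are infinitely many. Our main result leaves only finitely many.

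**Theorem 2.** *Let $H$ be a graph on at least ten vertices. Then Colouring for $(P_5,H)$-free graphs is polynomial-time solvable if $\overline H\subseteq_i sP_1+2P_2$ or $\overline H\subseteq_i sP_1+P_3$ for some $s\ge0$, and NP-complete otherwise.*

Hence $P_5$ is almost classified. Together with [5], this shows that only finitely many open pairs of connected graphs do not involve the claw. Theorem 2 follows from three results.

**Theorem 3.** *For every $s\ge0$, Colouring is polynomial-time solvable for $(P_5,\overline{sP_1+2P_2})$-free graphs.*

**Theorem 4.** *For every $s\ge0$, Colouring is polynomial-time solvable for $(P_5,\overline{sP_1+P_3})$-free graphs.*

**Theorem 5.** *Colouring is NP-complete for $(P_5,\overline F)$-free graphs in each of the following cases.*

1. *$F$ has a triangle whose non-neighbourhood is not an induced subgraph of $2P_2$.*
2. *$2P_1+P_2+P_3\subseteq_i F$.*
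3. *$F$ has an induced $P_4$ whose non-neighbourhood is not an induced subgraph of $3P_2$.*

Theorems 3 and 4 both extend the result of Malyshev and Lobanova [11] for $\overline{sP_1+P_2}$. Most of our work goes into Theorem 3. To our knowledge, only its case $s=0$ appears in the literature. The case $s=1$ forbids the five-vertex wheel and is one of the open five-vertex cases in [5]; for that class, Char and Karthick [4] bounded the chromatic number.

The proof of Theorem 3 has three parts. Section 4 handles graphs of bounded independence number using matchings. Section 5 shows that critical graphs of large chromatic number have bounded independence number unless they contain a structure that we call a canopy. Section 6 shows that a large canopy splits the problem in two, and that this happens at most twice. The algorithms are deterministic, but their exponents depend on Ramsey numbers.

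Two natural problems remain:

- settle the remaining graphs $H$ on at most nine vertices;
- classify all but finitely many pairs $(K_{1,3},H)$ with $H$ connected.

## 2 Preliminaries

Graphs are finite and simple. We write $G+G'$ for the disjoint union, and $G\vee G'$ for the graph obtained from it by adding all edges between $G$ and $G'$. Thus $\overline{sP_1+2P_2}=C_4\vee K_s$ and $\overline{sP_1+P_3}=\overline{P_3}\vee K_s$. We write $u\sim v$ for adjacency and identify vertex sets with the subgraphs they induce. The chromatic, clique and independence numbers are $\chi$, $\omega$ and $\alpha$.

For a vertex or set $X$, its *neighbourhood* $N(X)$ consists of the vertices outside $X$ with a neighbour in $X$. Its *non-neighbourhood* $\overline N(X)$ consists of the other vertices outside $X$. A vertex outside $X$ is *complete* to $X$ if it is adjacent to all of $X$, *anti-complete* if it is adjacent to none of $X$, and *mixed* on $X$ otherwise. A *module* is a set on which no vertex is mixed. An *atom* is a graph with no (possibly empty) clique separator. A graph $G$ is *critical* if $\chi(G-v)<\chi(G)$ for every vertex $v$. Critical graphs are atoms.

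We use the following known results.

**Fact 1 ([13]).** In polynomial time one can find polynomially many induced subgraphs of $G$ that are atoms and whose largest chromatic number is $\chi(G)$.

**Fact 2 ([6,7]).** For every fixed $k$, $k$-Colouring is polynomial-time solvable for $P_5$-free graphs. Colouring is polynomial-time solvable for $(P_5,\overline{P_5})$-free graphs, and hence for $(P_5,C_4)$-free graphs.

**Fact 3 ([9]).** There is a function $f$ such that First-Fit, run in any vertex order, uses at most $f(c)$ colours on every $P_5$-free graph with $\omega\le c$.

**Fact 4 ([1]).** Every connected $P_5$-free graph has a dominating clique or a dominating $P_3$.

**Fact 5 ([2,14,15]).** For fixed $t$, a $\overline{tP_2}$-free graph has polynomially many maximal cliques, and they can be listed in polynomial time. Its vertex set is covered by a number of cliques depending only on $t$ and $\alpha$.

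A quantity is *bounded* if it is at most a constant depending only on the fixed parameters of the statement being proved. *Large* and *many* refer to a sufficiently big such constant.

A sequence of tuples of vertices is *homogeneous* if equality and adjacency between an entry of the $i$th tuple and an entry of the $j$th depend only on the two coordinates and on whether $i<j$, $i=j$ or $i>j$. By Ramsey's Theorem, every sufficiently long sequence has a long homogeneous subsequence.

We write paths and cycles by listing their vertices. When we say that a path *forces* an edge, we mean that it would otherwise be an induced $P_5$.

**Lemma 1.** *Let $G$ be $P_5$-free.*

*(a) No vertex is mixed on two anti-complete connected sets.*

*Now let $x,x'\in N(v)$ be distinct and non-adjacent, and let $y,y'\in\overline N(v)$ with $y\sim x$ and $y'\not\sim x$.*

*(b) If $y'\sim x'$ and $y\not\sim x'$, then $y\sim y'$.*

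*(c) If $y\sim y'$, then $x'$ is adjacent to $y$ or $y'$.*

*Proof.* A vertex mixed on a connected set is mixed on one of its edges, which gives (a). For (b) and (c), consider the paths $y\,x\,v\,x'\,y'$ and $y'\,y\,x\,v\,x'$. ∎

We call $v$ the *centre* when applying (b) or (c).

An *$n$-canopy* $(a,Z,B)$ consists of an independent set $Z=\{z_1,\dots,z_n\}$, a clique $B=\{b_1,\dots,b_n\}$ with $b_i\sim z_j$ if and only if $i\ne j$, and an *apex* $a$ that is complete to $Z$ and anti-complete to $B$.

**Lemma 2.** *Let $G$ be $P_5$-free, and let $I\subseteq N(v)$ be an independent set of size $n\ge2$. If the sets $N(x)\cap\overline N(v)$ for $x\in I$ are pairwise incomparable, then $G$ has an $n$-canopy.*

*Proof.* Fix $x\in I$. By Lemma 1(b) and (c), the vertices of $\overline N(v)$ that are non-adjacent to $x$ have nested neighbourhoods in $I$. Every other vertex of $I$ lies in one of these neighbourhoods. Hence some $b_x\in\overline N(v)$ has neighbourhood $I\setminus\{x\}$ in $I$. The vertices $b_x$ form a clique by Lemma 1(b), and $v$ is the apex. ∎

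Let $\mathcal C_s$ be the class of $P_5$-free graphs in which the common neighbourhood of every induced $C_4$ has chromatic number less than $s$. So $\mathcal C_0$ is the class of $(P_5,C_4)$-free graphs. If $G\in\mathcal C_s$ with $s\ge 1$, then every neighbourhood $N(v)$ lies in $\mathcal C_{s-1}$. By Fact 3, Theorem 3 is equivalent to polynomial-time solvability on every class $\mathcal C_s$.

Let $\mathcal D_s$ be the class of $(P_5,\overline{P_3}\vee K_s)$-free graphs. Finally, a graph is *$t$-tame* if it is $(P_5,\overline{tP_2},K_{2,t}\vee K_t)$-free and has no $t$-canopy.

## 3 The Hardness Result

*Proof of Theorem 5.* By complementation, it suffices to show that covering the vertices with $k$ cliques is NP-complete for $(\overline{P_5},F)$-free graphs.

Take a triangle-free graph $\Gamma_0$, sets $S_1,\dots,S_m\subseteq V(\Gamma_0)$ and integers $r_j<k$. Form $\Gamma$ by adding, for each $j$, an independent set $Q_j$ of size $k-r_j$ that is complete to $V(\Gamma_0)\setminus S_j$ and to every other $Q_l$. Then $\Gamma$ can be covered by $k$ cliques if and only if $\Gamma_0$ has a partition into at most $k$ cliques of which at most $r_j$ meet $S_j$, for each $j$. We also note:

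$(*)$ If a connected set with at least two vertices meets $Q_j$, then its non-neighbourhood lies in $S_j$.

**Construction A.** Take an instance of Vertex Cover with $n\ge3$ vertices and budget $p<n$. The graph $\Gamma_0$ has an edge $x_vy_v$ for each vertex $v$, and two independent sets $A$ and $B$ of size $n-p$. The set $A$ is complete to all $x_v$, and $B$ is complete to all $y_v$. Put $k=2n-p$. For each edge $vw$ of the instance, take the set $\{x_v,y_v,x_w,y_w\}$ with bound $3$.

A partition of $\Gamma_0$ into $k$ cliques is a perfect matching. It contains exactly $p$ edges $x_vy_v$, and any $p$ of them can be chosen. The bounds say that the chosen vertices form a vertex cover.

**Construction B.** Take an instance of 3-Sat with $n$ variables and three distinct variables in each clause. The graph $\Gamma_0$ has a path $x\,u_x\,\overline x$ for each variable $x$, and $k=2n$. For each clause, let $S_j$ consist of its three literals and their three neighbours, and put $r_j=5$.

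A partition into $k$ cliques uses one edge of each path, and we call the literal on this edge true. The bounds say that every clause has a true literal.

**Claim 1.** *In both constructions $\Gamma$ is $\overline{P_5}$-free.*

The graph $\overline{P_5}$ contains a $C_4$ and has no two vertices with the same neighbourhood. So we may shrink each of $A$, $B$ and $Q_j$ to one vertex and check that no induced $C_4$ remains. There is none inside $\Gamma_0$. One with a single added vertex needs a vertex of $S_j$ with two neighbours in $\Gamma_0-S_j$. One with two added vertices needs an edge between $S_j\setminus S_l$ and $S_l\setminus S_j$. Neither exists. This proves Claim 1.

In Construction A, every triangle meets some $Q_j$, and $S_j$ induces $2P_2$. In Construction B, every induced $P_4$ meets some $Q_j$, and $S_j$ induces $3P_2$. By $(*)$, this proves cases 1 and 3.

For case 2, suppose Construction A contains an induced $2P_1+P_2+P_3$. Its $P_3$ avoids every $Q_j$, by $(*)$ and because $2P_1+P_2\not\subseteq_i2P_2$. So the $P_3$ lies in $\Gamma_0$ and meets $A$ or $B$, say $A$. Its non-neighbourhood then lies in the complete bipartite graph formed by $B$ and the vertices $y_v$. That graph has no induced $P_1+P_2$, a contradiction. ∎

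## 4 Graphs with Bounded Independence Number

**Lemma 3.** *For fixed $s,t,\alpha_0$, Colouring is polynomial-time solvable for $\overline{tP_2}$-free graphs in $\mathcal C_s\cup\mathcal D_s$ with $\alpha\le\alpha_0$.*

*Proof.* We use induction on $\alpha_0$, the case $\alpha_0=1$ being trivial. By Fact 1 we may assume that the input $G$ is an atom.

A *ladder* consists of disjoint cliques $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_n\}$ such that either $x_i\sim y_j$ exactly when $i=j$ (a *matched* ladder), or $x_i\sim y_j$ exactly when $i<j$ (a *nested* ladder). For $n\ge3$, the complement of a ladder is a connected bipartite graph with no two equal neighbourhoods. Hence the only proper non-empty modules of a ladder are single vertices.

**Claim 1.** *If a vertex $c$ is anti-complete to a large ladder $R$, then $G$ has a separator of bounded size.*

Let $M$ be the smallest module of $G[\overline N(c)]$ that contains $R$. Then $N(M)$ separates $M$ from $c$. We show that each $x\in N(M)$ has at most two non-neighbours in $R$.

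This is clear if $x\in\overline N(c)$, so let $x\sim c$. Every component $C$ of $M\setminus N(x)$ is a module of $G[M]$, since a vertex $y\in M$ mixed on $C$ would give an induced path $c\,x\,y\,c_1\,c_2$ with $c_1,c_2\in C$. By minimality, $C$ does not contain $R$, so $|C\cap R|\le1$. Thus $R\setminus N(x)$ is independent and has at most two vertices.

Suppose $R$ is nested. Then $R$ contains $\overline{P_3}\vee K_s$, so $G\in\mathcal C_s$. Two non-adjacent vertices of $N(M)$ would be complete to some $2P_1\vee K_s$ in $R$, giving $C_4\vee K_s$. So $N(M)$ is a clique, which is impossible in an atom.

Hence $R$ is matched. Any $s$ vertices of $N(M)$ are complete to some $C_4$ and to some $\overline{P_3}$ in $R$. So $\omega(N(M))<s$, and $|N(M)|$ is bounded by Ramsey's Theorem. This proves Claim 1.

If $G$ has a separator of this bounded size, we try all choices of the colour classes that meet it. There are polynomially many choices. After deleting these classes, each component has independence number less than $\alpha_0$, and we apply induction. We may therefore assume that no vertex is anti-complete to a large ladder.

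**Claim 2.** *In polynomial time we can partition $V(G)$ into a bounded number of cliques such that the three parts met by any independent triple are pairwise anti-complete.*

By Fact 5 we can find a partition into a bounded number of cliques. Given a set $D$, initially empty, refine this partition by making the vertices of $D$ singletons and splitting the other vertices according to their neighbourhoods in $D$. While there is an independent triple $\{a,b,c\}$ and an edge $a'b'$ with $a'$ in the part of $a$ and $b'$ in the part of $b$, add these vertices to $D$.

Note that $a,b,a',b'$ were not already in $D$. For instance, if $a\in D$, then $a'=a$, and $b'\sim a$ would imply $b\sim a$.

Suppose the process runs for many steps. Take a homogeneous subsequence $(a_j,b_j,c_j,a'_j,b'_j)$ in which each coordinate stays in one of the initial cliques. For two coordinates, write $x\to y$ if $x_i\sim y_j$ for $i<j$. Among $a,b,c$ we never have both $x\to y$ and $y\to x$, as this would give $\overline{tP_2}$.

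First suppose the $c_j$ are distinct and there are at least two arcs among $a,b,c$. Up to reversing the order of the indices, one of the following gives an induced $P_5$:

- $x\to y\to z$ and $x\not\to z$, with the path $x_2\,x_1\,y_2\,y_1\,z_2$;
- $x\to y\to z$ and $x\to z$, with the path $z_2\,y_1\,y_3\,x_2\,x_3$;
- the only arcs are $x\to z$ and $y\to z$, with the path $x_2\,x_1\,z_2\,y_1\,y_2$.

So there is at most one arc. This also holds if all $c_j$ are equal, as $c_1$ is then anti-complete to all $a_j$ and $b_j$. A single arc gives a nested ladder that is anti-complete to the third coordinate. Hence there is no arc.

Now $a'_j$ and $b'_j$ have the same neighbours in earlier tuples as $a_j$ and $b_j$, respectively. In particular, $c_1$ is anti-complete to them for $j\ge2$. If $a'\to b$ or $b'\to a$, then these two coordinates contain a large nested ladder. Otherwise $a'$ and $b'$ form a matched ladder. Both are contradictions, which proves Claim 2.

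Let $V_1,\dots,V_p$ be this partition. For each set $I$ of at least three pairwise anti-complete parts, guess the number $n_I$ of colour classes that meet exactly the parts in $I$. These classes take $d_i=\sum_{I\ni V_i}n_I$ vertices from $V_i$, and any choice of these vertices works. All other classes have at most two vertices.

To find the best completion of a guess, add to $\overline G$, for each $i$, a set of $d_i$ new vertices adjacent to $V_i$. Then compute a largest matching that covers all new vertices. There are polynomially many guesses, and the best one gives $\chi(G)$. ∎

## 5 Critical Graphs

We first show that in a critical tame graph of large chromatic number, every vertex lies in a large clique.

**Lemma 4.** *Fix $t$ and $c$. Let $G$ be $t$-tame and let $\omega(N(v))\le c$. If $k$ is large and $G-v$ is $k$-colourable, then so is $G$.*

*Proof.* By Fact 3, Lemma 2 and Dilworth's Theorem, we can partition $N(v)$ into a bounded number of independent sets, each of which can be ordered so that the neighbourhoods in $\overline N(v)$ decrease. Call these sets *chains*.

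Fix a $k$-colouring of $G-v$. In each chain, order the colours by their first appearance. By the pigeonhole principle and the Erdős–Szekeres Theorem, there are $2f(c)+1$ colours, which we name $1,\dots,2f(c)+1$, with the following property. In each chain, either none of them appears, or all appear in increasing order, or all appear in decreasing order.

Let $X^+$ consist of the vertices with these colours in chains of the increasing kind. If $x\in X^+$ has colour $\gamma$, then none of $1,\dots,\gamma$ appears on a neighbour of $x$ in $\overline N(v)$. Recolour $G[X^+]$ by First-Fit, in order of the old colours. No colour increases, and only $1,\dots,f(c)$ are used.

Treat the chains of the decreasing kind symmetrically, using the last $f(c)$ colours. The result is a colouring in which $f(c)+1$ is free for $v$. ∎

A *spider* consists of a clique $x_1,\dots,x_n$ and an independent set $z_1,\dots,z_n$, with $x_i\sim z_j$ if and only if $i=j$.

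**Lemma 5.** *A $t$-tame graph has no large spider in which every $z_i$ has a neighbour $u_i\in\overline N(x_i)$.*

*Proof.* Suppose it does. We may assume that the sequence $(x_i,z_i,u_i)$ is homogeneous.

Suppose $u_i\not\sim x_j$ for $i<j$. Then $u_1\,z_1\,x_1\,x_3\,z_3$ forces $u_1\sim z_3$, and $z_3\,u_1\,z_1\,x_1\,x_2$ is an induced $P_5$. By symmetry, $u_i\sim x_j$ for all $i\ne j$.

The $u_i$ are pairwise non-adjacent, as otherwise we obtain $\overline{tP_2}$. The path $z_1\,u_1\,x_3\,u_2\,z_2$ now forces $u_1\sim z_2$ or $u_2\sim z_1$. So the last or the first $z_j$ is the apex of a large canopy, whose independent set consists of vertices $u_i$ and whose clique consists of vertices $x_i$. ∎

**Lemma 6.** *Fix $t$ and $m$. In a $t$-tame atom, every large independent set $Z$ contains $m$ vertices that have two non-adjacent common neighbours.*

*Proof.* Suppose not. An *$r$-family* is a collection of pairwise anti-complete connected sets, each containing at least $r$ vertices of $Z$. We show by downward induction on $r$ that $r$-families have bounded size. For $r=1$ this bounds $|Z|$.

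Let $A_1,\dots,A_p$ be an $r$-family with $p\ge2$. Enlarge the sets until no outside vertex has neighbours in exactly one of them. For an outside vertex $u$, let $\tau(u)$ be the set of indices $i$ with $u\in N(A_i)$.

If $u\not\sim v$ and $\tau(u)$ meets $\tau(v)$, then these two sets are comparable, since otherwise there is an induced path on at least five vertices. As $G$ is an atom, each $N(A_i)$ contains non-adjacent vertices $u_i,v_i$, say with $\tau(v_i)\subseteq\tau(u_i)$. By Lemma 1(a), both are complete to all but at most two of the sets indexed by $\tau(v_i)$. Hence $2\le|\tau(v_i)|\le m+1$.

*The case $r\ge m$.* Suppose $p=3$. No $A_j$ is complete to both $u_i$ and $v_i$. So $\tau(v_i)=\{j,l\}$, where $v_i$ is mixed on $A_j$ and complete to $A_l$, while $u_i$ is mixed on $A_l$ and complete to $A_j$. A third index $h\in\tau(u_i)$ would give an induced path $a_h\,u_i\,a_j\,v_i\,a_l$ for suitable $a_h\in A_h$, $a_j\in A_j$ and $a_l\in A_l$. So $\tau(u_i)=\tau(v_i)$.

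Every index lies in such a pair, so we may assume that $\{1,2\}$ and $\{1,3\}$ both occur. Take $x$ with $\tau(x)=\{1,2\}$ that is mixed on $A_2$, and take $x'$ with $\tau(x')=\{1,3\}$. Then $x\sim x'$, and there is an induced path $a_3\,x'\,x\,a_2\,a'_2$. Hence $p\le2$.

*The inductive step.* Suppose $p$ is large. Choose a large index set $J$ with $\tau(v_i)\cap J=\{i\}$ for all $i\in J$, such that these $v_i$ form a clique or an independent set.

If they are independent, then the sets $\tau(v_i)$ are disjoint. The sets $\{v_i\}\cup\bigcup_{j\in\tau(v_i)}A_j$ then form a large $(r+1)$-family, a contradiction.

If they form a clique, then $v_i$ is complete to $A_i$, as otherwise there is an induced path $a'_i\,a_i\,v_i\,v_j\,a_j$. Choosing $z_i\in A_i\cap N(u_i)$ now contradicts Lemma 5. ∎

The next lemma describes large independent sets in critical tame graphs.

**Lemma 7.** *Fix $t$ and $m$. Let $G$ be a critical $t$-tame graph with large chromatic number. Every large independent set $Z$ contains vertices $z_1,\dots,z_m$ lying in pairwise anti-complete connected modules $M_1,\dots,M_m$, with partitions $N(M_i)=S_i\cup X_i$, such that the following hold for $R_i=M_i\cup X_i$ and $w_i=\chi(R_i)$:*

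1. *$X_i$ is a clique that is complete to $S_i$, and no $R_i$ meets $S_1$;*
2. *$S_1\supsetneq\dots\supsetneq S_m$, and $\alpha(S_m)\ge m$;*
3. *$m\le w_1<\dots<w_m$.*

*Proof.* Choose constants $r_0,\dots,r_t$, where $r_t$ is large and each $r_j$ is large in terms of $r_{j+1}$. By Lemma 6 we may assume that $|Z|=r_0$ and that $Z$ is complete to a set $D$ of two non-adjacent vertices.

Let $W$ denote the common neighbourhood of $D$. If $|Z|=r_j$ and some vertex of $W$ has $r_{j+1}$ neighbours in $Z$, then add this vertex to $D$, shrink $Z$ to those neighbours and update $W$. This happens fewer than $t$ times, since $G$ is $(K_{2,t}\vee K_t)$-free. At the end, each vertex of $W$ has at most $r$ neighbours in $Z$, where $|Z|$ is large in terms of $r$.

**Claim 1.** *There are many pairwise anti-complete connected sets $M_i\subseteq W$, each containing a vertex $z_i\in Z$, such that each vertex of $X_i=N(M_i)\cap W$ is complete to $M_i$ and adjacent to all other vertices of $N(M_i)$.*

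If many components of $W$ meet $Z$, take these components. Otherwise one component contains a large part of $Z$. By Fact 4 it has a dominating clique, since a $P_3$ dominates too few vertices of $Z$. A minimal subset $X$ of this clique dominating the vertices of this part outside the clique gives a spider $(x_i,z_i)$, whose size is large in terms of $r$.

Let $M_i$ be the component containing $z_i$ of the set of vertices in $W\setminus X$ whose only neighbour in $X$ is $x_i$.

Let $y\in X_i\setminus X$ have a neighbour $p\in M_i$. If $y\not\sim x_i$, consider the paths $y\,p\,x_i\,x_l\,z_l$. Otherwise $y$ has another neighbour $x_j$, and we consider the paths $p\,y\,x_j\,x_l\,z_l$. In both cases $y\sim x_l$ is forced for all but at most $2r+2$ indices $l$. So every vertex of $X_i$ is adjacent to almost all of $X$. In particular, the sets $M_i$ are pairwise anti-complete.

No $y\in X_i$ is mixed on $M_i$, as this would give an induced path $p'\,p\,y\,x_l\,z_l$. Hence each vertex lies in at most $r$ sets $X_i$.

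Finally, suppose that for many $i$ some $y_i\in X_i$ has a non-neighbour $u_i\in N(M_i)$. Choose $p_i\in M_i\cap N(u_i)$. We may assume that $y_i\notin X_j$ for $i\neq j$. The path $p_i\,y_i\,x_l\,y_j\,p_j$ forces $y_i\sim y_j$, and we contradict Lemma 5. This proves Claim 1.

**Claim 2.** *All but a bounded number of the sets $M_i$ are modules.*

Otherwise, for some $d\in D$ there is a long homogeneous sequence $(y_i,p_i,p'_i)$, where $p_ip'_i$ is an edge of $M_i$ and $y_i\in\overline N(d)$ is adjacent to $p_i$ but not to $p'_i$. By Lemma 1(a), $y_i$ is not mixed on any other $M_j$.

If $y_i$ is complete to all the other sets, then Lemma 2 applied to $d$ and the vertices $p'_i$ gives a large canopy. If it is anti-complete to all of them, the same holds for the vertices $p_i$.

So, up to reversing the order, $y_i$ is complete to $M_j$ for $j>i$ and anti-complete to $M_j$ for $j<i$. Lemma 1(c), with $x=p_2$ and $x'=p_1$, gives $y_2\not\sim y_3$. Then $p'_2\,p_2\,y_2\,p_3\,y_3$ is an induced $P_5$. This proves Claim 2.

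Keep only the modules, and let $S_i=N(M_i)\setminus W$. Then $S_i$ is the union of $D$ and the sets $S^d_i=S_i\cap\overline N(d)$ for $d\in D$. By Lemma 2 and Ramsey's Theorem, we can pass to a long sequence $M_1,\dots,M_n$ in which each $S^d_i$ is constant, strictly decreasing or strictly increasing in $i$.

If $S^d_i$ decreases, choose $e_l\in S^d_l\setminus S^d_{l+1}$ for $l<n$. Then $e_l\sim z_j$ exactly when $j\le l$, and the $e_l$ are pairwise non-adjacent by Lemma 1(c). An increasing sequence similarly gives pairwise non-adjacent vertices $e'_l$, for $l>1$, with $e'_l\sim z_j$ exactly when $j\ge l$.

**Claim 3.** *Decreasing and increasing sequences do not both occur.*

Suppose they do, and let $i=\lfloor n/2\rfloor$. For $l'\le l$, the path $z_1\,e_l\,z_l\,e'_{l'}\,z_n$ forces $e_l\sim e'_{l'}$. So $S_i$ contains an induced $K_{2,t}$, and hence $\omega(R_i)<t$.

By Lemma 4, $z_i$ lies in a large clique. So some $S^d_i$ contains a clique $Q$ of size $2t$. By monotonicity and symmetry, we may assume that $Q$ is complete to $z_1,\dots,z_i$.

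As $G$ is $(K_{2,t}\vee K_t)$-free, fewer than $t$ vertices of $Q$ are adjacent to both $e_t$ and $e_{t+1}$. The same holds for $e'_{t+3}$ and $e'_{t+4}$. So some $y\in Q$ has non-neighbours $e\in\{e_t,e_{t+1}\}$ and $e'\in\{e'_{t+3},e'_{t+4}\}$. With centre $y$, Lemma 1(b) applied to $z_1$ and $z_i$ gives $e\sim e'$. But $z_{t+2}$ is adjacent to neither, contrary to Lemma 1(c). This proves Claim 3.

We may thus assume that $S_1\supseteq\dots\supseteq S_n$. Let $k=\chi(G)-1$. Suppose $S_j\subseteq S_i$ and $w_j\le w_i$ for some $i\ne j$. Any $k$-colouring of $G-M_j$ uses at most $k-w_i$ colours on $S_j$. It therefore uses at most $k-w_j+|X_j|=k-\chi(M_j)$ colours on $N(M_j)$ and extends to $G$, a contradiction.

Hence the $w_i$ strictly increase and the $S_i$ strictly decrease. Discarding the first $m$ and the last $m+1$ indices gives the lemma, with the vertices $e_l$ providing the independent set in (2). ∎

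In $\mathcal C_s$, this structure cannot occur.

**Lemma 8.** *Fix $s$ and $t$. Every critical $t$-tame graph in $\mathcal C_s$ has bounded chromatic number or bounded independence number.*

*Proof.* Suppose both are large, and apply Lemma 7 with $m$ large. Since $w_1\ge s$, the set $S_1$ is $C_4$-free. Let $I\subseteq S_m$ be an independent set of size $4$.

Let $U$ consist of $X_{m-1}\cap X_m$ and the vertices of $S_2$ with at least two neighbours in $I$. It is a union of seven cliques, each complete to a $C_4$ formed by two vertices of $I$ and two vertices $z_j$. So $|U|\le7s$.

For $2\le i\le m-2$, let $E_i=S_i\setminus S_{i+1}$, and call $i$ *good* if $E_i\cap U=\emptyset$. If $i$ is good, then each vertex of $E_i$ has at most one neighbour in $I$. If $i<j$ are good, then $E_i$ is anti-complete to $E_j$. Indeed, an edge $ee'$ between them would give an induced path $e\,e'\,z_j\,b\,z_m$ for some $b\in I$.

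**Claim 1.** *If $e\in E_i$ and $b\in S_{i+1}\setminus N(e)$, then $b$ is adjacent to every $x\in N(e)\setminus S_i$.*

This is clear if $x\in R_i\cup R_{i+1}$. Otherwise it is forced by $x\,e\,z_i\,b\,z_{i+1}$.

**Claim 2.** *For all but a bounded number of good $i$, every component of $E_i$ is a module.*

Let $x\notin E_i$ be adjacent to $e$ but not to $e'$, where $ee'$ is an edge of $E_i$. At least two vertices $b\in I$ are anti-complete to $\{e,e'\}$.

If $x\in S_{i+1}$, then $e'\,e\,x\,z_{i+1}\,b$ forces $x\sim b$ for each of them, so $x\in U$. If $x\notin S_i$, then $x\sim b$ by Claim 1. The paths $e'\,e\,x\,b\,z_l$ for $l\in\{m-1,m\}$ force $x\in X_{m-1}\cap X_m\subseteq U$. Claim 2 now follows from Lemma 1(a).

**Claim 3.** *For all but a bounded number of good $i$, the set $N(e)\cap S_{i+1}$ is a clique for every $e\in E_i$.*

Otherwise, choose a counterexample from each of many sets $E_i$. These vertices are independent, so Lemma 7 places three of them in modules as described there. Set aside the one whose set $E_i$ has the largest index.

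Of the other two, let $e\in E_i$ be the one that comes later in the sequence given by Lemma 7. Let $M$ be its module, and let $e^*$ be the other one. Take non-adjacent $u,u'\in N(e)\cap S_{i+1}$.

If $u$ or $u'$ lay in $M$, then so would $z_{i+1}$, since $z_{i+1}$ is adjacent to both but not to $e$. This is impossible, as $z_{i+1}$ is adjacent to the vertex set aside. So $u,u'\in N(M)$. By parts (1) and (2) of Lemma 7, both are adjacent to $e^*$. This gives a $C_4$ in $S_1$ and proves Claim 3.

Choose $i$ such that $i-1$ and $i$ are good and the conclusions of Claims 2 and 3 hold for $i$.

**Claim 4.** *The sets $N(C)\setminus S_i$, over the components $C$ of $E_i$, are nested.*

Otherwise there are $c,c'$ in different components and $x,x'\notin S_i$ with $x\sim c$, $x\not\sim c'$, $x'\sim c'$ and $x'\not\sim c$. Neither $x$ nor $x'$ lies in $R_{i-1}\cup R_i\cup E_{i-1}$, so both are non-adjacent to $z_{i-1}$ and $z_i$.

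The path $x\,c\,z_i\,c'\,x'$ forces $x\sim x'$. Take $e\in E_{i-1}$. Claim 1, applied to $i-1$, shows that $e$ is adjacent to neither $x$ nor $x'$. Then $e\,z_{i-1}\,c\,x\,x'$ is an induced $P_5$. This proves Claim 4.

Let $k=\chi(G)-1$ and take a $k$-colouring of $G-M_i$. Let $\Lambda$ be the set of colours on $S_{i+1}$, so $|\Lambda|\le k-w_{i+1}\le k-w_i$. We recolour the components $C$ of $E_i$ in order of decreasing $N(C)\setminus S_i$, adding to $\Lambda$ every colour that we use.

Let $U_C$ be the clique $N(C)\cap S_{i+1}$. By Claims 1 and 4, a colour of $\Lambda$ that does not appear on $U_C$ does not appear on $N(C)$. Recolour $C$ with $\chi(C)$ colours, taking such colours first and old colours of $C$ if more are needed.

Afterwards $|\Lambda|$ is either unchanged or equal to $|U_C|+\chi(C)$. The latter is at most $k-w_i$, because the proper induced subgraph $R_i\cup C\cup U_C$ has chromatic number $w_i+\chi(C)+|U_C|$.

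At the end, $S_i$ carries at most $k-w_i$ colours, so the colouring extends to $M_i$. This contradiction proves the lemma. ∎

We can now search for a critical subgraph.

**Lemma 9.** *For fixed $s$ and $t$, Colouring is polynomial-time solvable for $t$-tame graphs in $\mathcal C_s$, and for $(tP_1\vee K_t)$-free $t$-tame graphs in $\mathcal D_s$.*

*Proof.* In both classes, there are constants $k_0,\alpha_0$ such that every critical graph has $\chi\le k_0$ or $\alpha\le\alpha_0$. For the first class this is Lemma 8. For the second, Lemma 7 would give a large independent set in $S_m$ that is complete to $R_m$, and $R_m$ contains $K_t$ by Fact 3.

If $\chi(G)\le k_0$, we find $\chi(G)$ by Fact 2. Otherwise, by Fact 5, some critical subgraph with chromatic number $\chi(G)$ lies in a union of $c$ maximal cliques of $G$, where $c$ is a constant. There are polynomially many such unions, and each has independence number at most $c$. We colour them all by Lemma 3 and return the largest value. ∎

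## 6 The Tractable Cases

### 6.1 The Proof of Theorem 4

Let $G\in\mathcal D_s$, where we may assume $s\ge1$. If $u\not\sim v$ and $N(u)\subseteq N(v)$, then deleting $u$ does not change $\chi$. So assume that there is no such pair. Every $(s+2)$-canopy contains $\overline{P_3}\vee K_s$. By Lemma 9, it suffices to show that $G$ is $(tP_1\vee K_t,\overline{tP_2})$-free when $t$ is large.

Let $Q$ be a clique of size $t$, and let $T$ be the set of vertices with at most one non-neighbour in $Q$. Any three vertices of $T$ have $s$ common neighbours in $Q$. So $T$ is $\overline{P_3}$-free, that is, complete multipartite.

A vertex $y\notin T$ has fewer than $s$ neighbours in $Q$, since otherwise $s$ neighbours and two non-neighbours give $\overline{P_3}\vee K_s$. For the same reason, $y$ has neighbours in fewer than $s$ parts of $T$. Thus, given boundedly many vertices outside $T$ and boundedly many parts, some $v\in Q$ is anti-complete to those vertices and complete to those parts. We use such a vertex as the centre in Lemmas 1 and 2.

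Vertices in the same part have incomparable neighbourhoods outside $T$. Suppose some part has $s+2$ vertices. Applying Lemma 2 to the subgraph induced by these vertices, witnesses of their incomparability and a centre gives an $(s+2)$-canopy, a contradiction. Hence $G$ is $(tP_1\vee K_t)$-free.

Suppose that many parts have two vertices $x_i,x'_i$. Choose $y_i\in N(x_i)\setminus N(x'_i)$ and $y'_i\in N(x'_i)\setminus N(x_i)$. These lie outside $T$ and are adjacent by Lemma 1(b). We can choose two indices, say $1$ and $2$, such that $y_1,y'_1$ have no neighbour in the second part and $y_2,y'_2$ have none in the first.

By Lemma 1(c), $y_2$ is adjacent to neither $y_1$ nor $y'_1$. So $y'_1\,y_1\,x_1\,x_2\,y_2$ is an induced $P_5$. Hence $G$ is $\overline{tP_2}$-free. ∎

### 6.2 The Proof of Theorem 3

It remains to deal with canopies. Fix $s\ge1$, and let $n$ be large in terms of $s$. Call a graph *reduced* if it has a $C_4$-free vertex set that contains, for every $n$-canopy, the apex and all but at most one vertex of the clique. Induced subgraphs of reduced graphs are reduced.

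**Lemma 10.** *Suppose Colouring is polynomial-time solvable on $\mathcal C_{s-1}$. Given an atom $G\in\mathcal C_s$ with an $n$-canopy, we can compute in polynomial time a list of pairs $(\ell,G')$ such that each $G'\in\mathcal C_s$ is reduced and*
$$\chi(G)=\min\,(\ell+\chi(G')).$$
*If $G$ is reduced, then no $G'$ has a $2n$-canopy.*

*Proof.* Let $(a,Z,B)$ be the canopy. In this proof, bounded quantities depend on $s$ but not on $n$.

**Claim 1.** *Every vertex $y$ satisfies one of the following.*

- *It has at most two non-neighbours in $B$. If moreover $y\not\sim a$, then it has at most one non-neighbour in $Z$.*
- *It has at most $s+1$ neighbours in $B$, and either at most $s+1$ neighbours or at most $s+1$ non-neighbours in $Z$.*

We may assume that $y$ is outside the canopy. We use the following observation.

$(\dagger)$ If $y\sim z_i,z_j$ and $y\not\sim b_l$, with $i,j,l$ distinct, then $y$ has at most $s+1$ neighbours in $B$.

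Indeed, all those neighbours except $b_i$ and $b_j$ are complete to the cycle $y\,z_i\,b_l\,z_j$.

Suppose $y\sim a$ and $y$ has at least three non-neighbours in $B$. For any two non-neighbours $b_i,b_j$, the path $y\,a\,z_i\,b_j\,b_i$ forces $y\sim z_i$. Now apply $(\dagger)$.

Suppose $y\not\sim a$. If $y\sim z_i$ and $y\not\sim b_i$ for some $i$, then $y$ is complete to $Z$ by Lemma 1(b). If $y\sim b_i$ and $y\not\sim z_i$, then $y$ is complete to $Z\setminus\{z_i\}$ by Lemma 1(c). Otherwise $y\sim b_i$ exactly when $y\sim z_i$. In each case the claim follows from $(\dagger)$. This proves Claim 1.

We define the following sets.

- $T$ consists of the vertices with at most two non-neighbours in $B$.
- $A$ consists of the other vertices that have at most $s+1$ non-neighbours in $Z$. In particular, $a\in A$.
- $L=V(G)\setminus(T\cup A)$.
- $K$ consists of the vertices of $T$ that have a non-neighbour in $A$, and $Y=T\setminus K$.

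Each vertex of $A$ is the apex of a canopy obtained by discarding boundedly many indices. By Claim 1 for that canopy, every vertex of $K$ has boundedly many non-neighbours in $Z$. Hence $Z\subseteq Y$. Also $B\subseteq K$.

Given boundedly many vertices, all but boundedly many indices $j$ are *generic* in the following sense. The vertex $b_j$ is adjacent exactly to the given vertices in $T$, while $z_j$ is adjacent to those in $A\cup K$ and non-adjacent to those in $L$. Below, $j,l,p$ denote distinct indices that are generic for the vertices under discussion.

**Claim 2.** *The set $T$ is $C_4$-free, $K$ is a clique, and $A$ is anti-complete to $L$. Each vertex of $A$ has fewer than $s$ neighbours in $K$. Both $A$ and $Y$ are $(2P_1\vee K_s)$-free.*

A $C_4$ in $T$ would be complete to $s$ vertices of $B$. Two non-adjacent vertices of $K$ would form a $C_4$ in $T$ with $z_j$ and $z_l$. An edge $ya'$ with $y\in L$ and $a'\in A$ would give an induced path $y\,a'\,z_j\,b_l\,b_j$. Any $s$ neighbours of $a'\in A$ in $K$ would be complete to the cycle $a'\,z_j\,b_p\,z_l$. For the last statement, add $z_j,z_l$ or $a,b_j$, respectively. This proves Claim 2.

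**Claim 3.** *We may assume that each component of $L$ is a clique and a module.*

Let $U$ be the set of vertices that are mixed on a component of $L$. Then $U\subseteq T$. Suppose $u\in U$ is adjacent to $y$ but not to $y'$, where $yy'$ is an edge of $L$.

The paths $y'\,y\,u\,z_j\,a'$ for $a'\in A$ show that $u\notin K$. The paths $y'\,y\,u\,a\,z_j$ then force $u$ to be adjacent to all but boundedly many vertices of $Z$. As $T$ is $C_4$-free, $U$ is a clique. A suitable cycle $a\,z_j\,b_p\,z_l$ shows that $|U|<s$.

For a component $J$ of $L$, let $U_J$ and $S_J$ be the sets of vertices that are mixed on $J$ and complete to $J$, respectively. We show that $U_J$ is complete to $S_J$. Suppose $u\in U_J$ is non-adjacent to $x\in S_J$. They have at most one common neighbour in $Z$. So, for $y'\in J\setminus N(u)$ and a suitable $j$, the path $y'\,x\,b_j\,u\,z_j$ is induced, a contradiction.

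As $G$ is an atom, $S_J\neq\emptyset$. So $J\cup U_J\in\mathcal C_{s-1}$, and we can compute $\chi(J\cup U_J)$. A $k$-colouring of $G-J$ extends to $J$ exactly when $S_J$ carries at most $k-\chi(J\cup U_J)$ colours. We therefore replace $J$ by a clique $J'$ of size $\chi(J\cup U_J)$ that is complete to $S_J$ and has no other neighbours.

This preserves $\chi$, and we check that it preserves membership of $\mathcal C_s$. An induced $P_5$ or $C_4$ that meets $J'$ has one vertex in $J'$, a vertex in $S_J$, and hence at most one vertex in $U_J$. Replacing its vertex in $J'$ by a suitable vertex of $J$ gives a copy in the old graph. For a $C_4$, this loses no common neighbours. No $C_4$ is complete to a vertex of $J'$, as $S_J\subseteq T$. This proves Claim 3.

From now on, $G$ and $L$ refer to the modified graph. For $F\subseteq K$, put $\ell_F=\chi(A\cup F)$. We can compute this value, since $A\cup F\in\mathcal C_{s-1}$. Indeed, a $C_4$ in $A\cup F$ and its common neighbourhood there contain at most $s+1$ vertices of $K$, so some $z_j$ is complete to all of these vertices.

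**Claim 4.** *We can find a bounded set $K_0$ with $N(a)\cap K\subseteq K_0\subseteq K$ that has the following property. If $b,b'\in K\setminus K_0$ have a common non-neighbour in $Y$, then exchanging $b\in F$ for $b'\notin F$ does not change $\ell_F$.*

If $|A|<2s$, take $K_0=N(A)\cap K$.

Suppose $A$ is a clique of size at least $2s$. Each $b\in K$ has a non-neighbour $a'\in A$, and the cycle $a'\,z_j\,b\,z_l$ shows that $b$ has fewer than $s$ neighbours in $A$. By this, Claim 2 and Hall's Theorem, the non-edges between $A$ and $F$ contain a matching that covers the smaller side. So $\ell_F=\max(|A|,|F|)$, and we take $K_0=N(a)\cap K$.

Otherwise, take non-adjacent $a',a''\in A$ and put the neighbours in $K$ of $a$, $a'$ and $a''$ into $K_0$. Call a pair of other vertices of $K$ *bad* if they have a common non-neighbour $y\in Y$ and some $x\in A$ is adjacent to exactly one of them. By Lemma 1(c) with centre $y$, every non-neighbour of $x$ in $A$ has a neighbour in the pair. In particular, $x\sim a',a''$.

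Consider disjoint bad pairs with corresponding vertices $x_i$. By Claim 2, each $x_i$ is equal or non-adjacent to fewer than $s$ of the vertices $x_h$. So many such pairs would give a clique of size $s$ complete to $a'$ and $a''$, contrary to Claim 2. We add a maximal family of disjoint bad pairs to $K_0$. This proves Claim 4.

For $b\in K$, let $Y(b)=Y\setminus N(b)$. For $b,b'\in K$ we have two rules:

- **(R1)** $Y(b)\setminus Y(b')$ is anti-complete to $Y(b')\setminus Y(b)$, as $T$ is $C_4$-free. In particular, a generic $z_j$ is non-adjacent to a given vertex of $Y(b)$.
- **(R2)** If $b$ and $b'$ have a common non-neighbour in $A$, then $Y(b)\cap Y(b')$ is complete to the symmetric difference of $Y(b)$ and $Y(b')$, by Lemma 1(c).

Let $b,b'\in K\setminus K_0$. If $Y(b)$ and $Y(b')$ intersect, then they are nested. Otherwise, a vertex $y_0$ in both, with $y\in Y(b)\setminus Y(b')$ and $y'\in Y(b')\setminus Y(b)$, gives the induced path $z_j\,b\,y'\,y_0\,y$. Moreover, by (R1) and (R2), two disjoint non-empty sets of this kind cannot both lie in a third.

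So the vertices $b\in K\setminus K_0$ with $Y(b)\ne\emptyset$ split into sets $B_1,B_2,\dots$, within each of which the sets $Y(b)$ form a chain. Let $Y_i$ be the largest set in the $i$th chain. The sets $Y_i$ are pairwise disjoint and anti-complete.

We call $B_i\cup Y_i$ a *piece*. Order $B_i$ by decreasing $Y(b)$, and let $B_i^d$ consist of its first $d$ vertices. A piece is *clean* if it is anti-complete to $L$ and $Y_i$ is complete to $K_0$.

**Claim 5.** *No vertex of $L$ is mixed on a piece, and all but boundedly many pieces are clean.*

Let $y\in L$, $b\in B_i$ and $z\in Y(b)$. The paths $y\,z\,a\,z_j\,b$ and $y\,b\,z_j\,a\,z$ show that $y$ is adjacent to both or neither of $b$ and $z$. This proves the first statement.

If $y$ is adjacent to both, then the cycle $y\,b\,b_j\,z$ shows that $y$ is complete to at most $s$ pieces. By Lemma 1(b) with centre $a$, the sets of pieces seen by different components of $L$ are nested. So at most $s$ pieces have a neighbour in $L$.

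Now let $b\in K_0$ have a non-neighbour $a'\in A$. If $Y(b)$ meets two of the sets $Y_i$, then by (R2) the first vertex of each corresponding $B_i$ is adjacent to $a'$. So $Y(b)$ meets at most $s$ sets $Y_i$. This proves Claim 5.

**Claim 6.** *If $C$ is a component of $Y_i$ in a clean piece, then $W_C=N(C)\cap Y$ is a clique that is complete to $K$.*

Let $b$ be the first vertex of $B_i$. Every $u\in W_C$ lies outside $Y_i$, so it is complete to $B_i$. As $C$ is complete to $K\setminus B_i$, rule (R1) shows that $u$ is complete to $K\setminus B_i$ too.

Suppose $u,u'\in W_C$ are non-adjacent. A common neighbour in $C$ would form a $C_4$ with $u,b,u'$. So both are mixed on $C$. Paths of the form $c'\,c\,u\,b\,z_j$ force both to be adjacent to $z_j$ and $z_l$, which gives a $C_4$ in $T$. This proves Claim 6.

For $F\subseteq K$, form $G_F$ by deleting $A\cup F$ and, from each component $J$ of $L$, deleting $\min(|J|,\ell_F-|N(J)\cap F|)$ vertices.

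**Claim 7.** *We have $\chi(G)=\min_F(\ell_F+\chi(G_F))$, and we can list polynomially many sets $F$ among which the minimum is attained.*

For any $F$, we can colour $A\cup F$ and the deleted vertices of $L$ with $\ell_F$ colours, and colour $G_F$ with new colours. So $\chi(G)\le\ell_F+\chi(G_F)$.

Conversely, suppose a $k$-colouring of $G$ uses disjoint sets of colours on $A\cup F$ and $T\setminus F$. It uses at most $k-\ell_F$ colours on $T\setminus F$, and at most $k-|J|-|N(J)\cap F|$ colours on each $N(J)\setminus F$. Hence $\chi(G_F)\le k-\ell_F$. Since $A$ is complete to $Y$, every colouring has such a set $F$, namely the vertices of $K$ whose colours appear on $A$. This proves the formula.

Take a minimising set $F$. By Claims 4 and 5, we may assume that each $B_i\setminus F$ has the form $B_i^d$. Indeed, exchanging a later vertex of $B_i\setminus F$ for an earlier vertex of $B_i\cap F$ preserves $\ell_F$ and only removes edges from $G_F$.

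Consider the optimal colouring of $G$ constructed from $F$. Let $q=\chi(G_F)-|K\setminus F|$ be the number of colours of $G_F$ that do not appear on $K$. For each clean piece, let $d_i(q)$ be the least $d$ such that
$$\chi(C\cup W_C\cup B_i^d)\le q+d\quad\text{for every component } C \text{ of } Y_i.$$
Our colouring shows that $d_i(q)\le|B_i\setminus F|$. These numbers can be computed by Fact 2, since $T$ is $C_4$-free.

By Claim 6, $W_C\cup B_i^d$ is a clique. So we can recolour each clean $Y_i$ using only those $q$ colours and the colours of $B_i^{d_i(q)}$. We then add to $F$ all vertices of $B_i\setminus B_i^{d_i(q)}$, and all $b\in K\setminus K_0$ with $Y(b)=\emptyset$. The colours on $A\cup F$ and $T\setminus F$ are still disjoint, so $F$ is still minimising.

The set $F$ is now determined by $q$, by $F\cap K_0$, and by one number for each of the boundedly many pieces that are not clean. This proves Claim 7.

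We output the pairs $(\ell_F,G_F)$. The last two claims give their remaining properties.

**Claim 8.** *Every $n$-canopy $(a',Z',B')$ in $T\cup L$ has its apex in $T$, at most one vertex of $B'$ in $L$, and at most one vertex of $Z'$ in $T$. In particular, each $G_F$ is reduced.*

Adjacent vertices of $L$ have the same closed neighbourhood, so $|B'\cap L|\le1$.

Suppose $a'\in L$. Then $Z'\subseteq T$ for the same reason, and all but at most one vertex of $Z'$ lies in $Y$. By Claim 2, only boundedly many vertices of $B'$ lie in $Y$. So there are many indices $i$ with $b'_i\in K\setminus K_0$ and $z'_i\in Y$. Their sets $Y(b'_i)$ are pairwise incomparable, so they belong to different pieces. But $a'$ has a neighbour in each of these pieces, contrary to Claim 5.

Hence $a'\in T$. Two vertices of $Z'\cap T$ would form a $C_4$ in $T$ with $a'$ and a vertex of $B'$. This proves Claim 8.

**Claim 9.** *If the input graph is reduced, then no $G_F$ has a $2n$-canopy.*

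Let $T_0$ be the $C_4$-free set witnessing that the input is reduced. Then $a\in T_0$, and we may take $b_j\in T_0$ below.

Suppose $G_F$ has a $2n$-canopy. By Claim 8, it contains an $n$-canopy $(a',Z',B')$ with $a'\in T$, $B'\subseteq T\setminus U$ and $Z'\subseteq L$. Replacing each vertex of $Z'$ by a vertex of the original component that it came from gives an $n$-canopy in the input graph. So $a'\in T_0$, and there is some $b\in B'\cap T_0$. Let $z$ be the non-neighbour of $b$ in $Z'$.

- If $b\not\sim a$, then $b\in K$ and $a'\in Y(b)$. So $z\,a'\,a\,z_j\,b$ is an induced $P_5$.
- If $b\sim a$ and $a'\not\sim a$, then $z\,a'\,b_j\,b\,a$ is an induced $P_5$.
- If $b\sim a$ and $a'\sim a$, then $a\,a'\,b_j\,b$ is an induced $C_4$ in $T_0$.

Each case is impossible. This proves Claim 9 and the lemma. ∎

*Proof of Theorem 3.* We show by induction on $s$ that Colouring is polynomial-time solvable on $\mathcal C_s$. For $s=0$ this is Fact 2.

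Let $s\ge1$. By Fact 1 we may assume that the input is an atom. If it has no $n$-canopy, then it is $2n$-tame and Lemma 9 applies. Otherwise Lemma 10 reduces the problem to polynomially many reduced graphs.

We treat the atoms of these graphs in the same way. The graphs produced in this second round have no $2n$-canopy, so Lemma 9 applies to all of them. ∎

## 7 The Final Proof

Let $\mathcal T$ be the class of graphs in which every component is a path, or a triangle with a possibly empty pendant path at each vertex. We use two known hardness results. Colouring is NP-complete for $(H_1,H_2)$-free graphs if neither $\overline{H_1}$ nor $\overline{H_2}$ is in $\mathcal T$ [12]. It is also NP-complete for $(2P_2,\overline{3P_2})$-free graphs [5].

**Theorem 2 (restated).** *Let $H$ be a graph on at least ten vertices. Then Colouring for $(P_5,H)$-free graphs is polynomial-time solvable if $\overline H\subseteq_i sP_1+2P_2$ or $\overline H\subseteq_i sP_1+P_3$ for some $s\ge0$, and NP-complete otherwise.*

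*Proof.* The polynomial cases follow from Theorems 3 and 4. Let $F=\overline H$, and suppose that neither Theorem 5 nor the two results above give NP-completeness. As $\overline{P_5}\notin\mathcal T$ and $2P_2\subseteq_iP_5$, the graph $F$ is in $\mathcal T$ and is $3P_2$-free.

Suppose $F$ has a triangle. The triangle and its neighbourhood have at most six vertices. Its non-neighbourhood is a $2P_2$-free induced subgraph of $2P_2$, so it has at most three vertices. Then $F$ has at most nine vertices, a contradiction. So every component of $F$ is a path.

Suppose some component has at least four vertices, and take a $P_4$ at one of its ends. This $P_4$ and its neighbourhood have at most five vertices. Its non-neighbourhood is a $2P_2$-free induced subgraph of $3P_2$, so it has at most four vertices. This is again a contradiction.

Hence every component has at most three vertices, and at most two components contain an edge. So $F$ has at least four isolated vertices. Since $2P_1+P_2+P_3\not\subseteq_iF$, it follows that $F\subseteq_i sP_1+2P_2$ or $F\subseteq_i sP_1+P_3$ for some $s$. ∎

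## References

1. G. Bacsó and Zs. Tuza. Dominating cliques in $P_5$-free graphs. *Periodica Mathematica Hungarica* 21, 1990.
2. E. Balas and C. S. Yu. On graphs with polynomially solvable maximum-weight clique problem. *Networks* 19, 1989.
3. A. Blanché, K. K. Dabrowski, M. Johnson and D. Paulusma. Hereditary graph classes: when the complexities of Colouring and Clique Cover coincide. arXiv:1607.06757.
4. A. Char and T. Karthick. Coloring of ($P_5$, 4-wheel)-free graphs. *Discrete Mathematics* 345, 2022.
5. K. K. Dabrowski and D. Paulusma. On colouring $(2P_2,H)$-free and $(P_5,H)$-free graphs. *Information Processing Letters* 134, 2018.
6. C. T. Hoàng, M. Kamiński, V. Lozin, J. Sawada and X. Shu. Deciding $k$-colorability of $P_5$-free graphs in polynomial time. *Algorithmica* 57, 2010.
7. C. T. Hoàng and D. A. Lazzarato. Polynomial-time algorithms for minimum weighted colorings of $(P_5,\overline{P_5})$-free graphs and similar graph classes. *Discrete Applied Mathematics* 186, 2015.
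8. T. Karthick, F. Maffray and L. Pastor. Polynomial cases for the vertex coloring problem. *Algorithmica* 81, 2019.
9. H. A. Kierstead, S. G. Penrice and W. T. Trotter. On-line and first-fit coloring of graphs that do not induce $P_5$. *SIAM Journal on Discrete Mathematics* 8, 1995.
10. D. Král', J. Kratochvíl, Zs. Tuza and G. J. Woeginger. Complexity of coloring graphs without forbidden induced subgraphs. *Proceedings of WG 2001*, LNCS 2204, 2001.
11. D. S. Malyshev and O. O. Lobanova. Two complexity results for the vertex coloring problem. *Discrete Applied Mathematics* 219, 2017.
12. D. Schindl. Some new hereditary classes where graph coloring remains NP-hard. *Discrete Mathematics* 295, 2005.
13. R. E. Tarjan. Decomposition by clique separators. *Discrete Mathematics* 55, 1985.
14. S. Tsukiyama, M. Ide, H. Ariyoshi and I. Shirakawa. A new algorithm for generating all the maximal independent sets. *SIAM Journal on Computing* 6, 1977.
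15. S. Wagon. A bound on the chromatic number of graphs without certain induced subgraphs. *Journal of Combinatorial Theory, Series B* 29, 1980.
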